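\documentclass[prb,aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Intraband limit on the in-plane optical response of Bi$_2$Sr$_2$CuO$_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a bound on the intraband conductivity of a metal and apply it to the maximum near 500 cm$^{-1}$ in Bi$_2$Sr$_2$CuO$_6$. We use quasiclassical Migdal-Eliashberg theory, with Maki-Thompson and Aslamazov-Larkin vertex corrections summed to all orders. If each boson is either held in equilibrium or has Ohmic or vanishing external damping, ${\rm Re}[1/\sigma(\omega)]$ is never smaller than the $dc$ resistivity. A maximum above the $dc$ conductivity is then impossible for any number of Fermi sheets, coupling strength and temperature. For arbitrary damping we obtain a weaker bound, which is sharp. An exactly solvable one-band model with pinned bosons shows that the restriction on the damping cannot be dropped.
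\end{abstract}
\maketitle

The single layer cuprate Bi$_2$Sr$_2$CuO$_6$ is a metal whose room temperature conductivity does not have its largest value at zero frequency. Tsvetkov {\em et al.}~\cite{tsvetkov} found that $\sigma_1(\omega)={\rm Re}\,\sigma(\omega)$ rises to a maximum near 500 cm$^{-1}$, which moves into the Drude peak on cooling. They used the ionic $f$-sum rule to exclude direct absorption by phonons. They inferred two coupled conducting channels, and proposed transitions between the BiO derived bands of Singh and Pickett~\cite{singh}. The sum rule, however, does not constrain the absorption by carriers which {\em scatter} from phonons, or from spin and charge fluctuations.

Such displaced Drude peaks have since been seen in many compounds. They have been ascribed to pinned fluctuating density waves~\cite{delacretaz}, to transient localization~\cite{fratini}, to Aslamazov-Larkin (AL) processes involving charge modes~\cite{caprara02,caprara07}, and to Maki-Thompson (MT) type corrections from antiferromagnetic fluctuations~\cite{krsnik}. The need for vertex corrections in the cuprates was stressed again recently~\cite{heumen}. It is therefore important to know what the standard electron-boson theory~\cite{holstein,prange,allen} can produce once its own vertex corrections are included. For the Boltzmann equation the answer is elementary: $\sigma_1$ is a positive sum of Lorentzians centered at $\omega=0$. The observed maximum lies at $2.4\,k_BT$, where the collision operator depends on frequency and this argument fails. The MT and AL kernels have been studied in this regime for particular Fermi surfaces and bosons~\cite{caprara07,maslov,guo22,guo23}, but we know of no general inequality for the full problem.

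In this paper we prove such an inequality. We write the dissipative part of the complete collision operator as a sum of squares, and show that it dominates a static Boltzmann operator acting on an energy averaged distribution. This extends the exclusion of Ref.~\cite{tsvetkov} from direct phonon absorption to intraband scattering of arbitrary strength. The proof leaves one way out within the theory, namely bosons whose coupling to the lattice is not Ohmic, and we show by an exact solution that this can indeed displace the peak.

We work in the normal state and in the quasiclassical approximation~\cite{prange,rammer}, in which the Green functions are integrated over the band energy and the Fermi energy is the largest scale. Crossed diagrams and interband matrix elements of the current are absent. We set $\hbar=k_B=e=1$, measure energies in units of $2T$, and write $\tau(\epsilon)=\tanh\epsilon$ and $b(\Omega)=\coth\Omega$. The label $k$ runs over spin and over all sheets of the Fermi surface, $\int dk$ includes the density of states, and $v_k$ is the velocity along the field.

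A boson mode $\mu$ scatters an electron from $k'$ to $k$ with a weight $\lambda_\mu(k,k')\ge0$, which contains the squared matrix element and the conservation of momentum, umklapp included. We write $\int_\lambda=\int dk\,dk'\,\lambda_\mu$ and $\Lambda_\mu=\int_\lambda1$, and usually omit the index $\mu$. The reversed mode $\bar\mu$ has $\lambda_{\bar\mu}(k,k')=\lambda_\mu(k',k)$ and the same propagator, with $D^A(\Omega)=D^R(\Omega)^*=D^R(-\Omega)$.

There are two kinds of modes, and both may be present. {\em Rigid} modes are held in equilibrium and have an arbitrary spectrum. They include Born impurities, phonons under Bloch's assumption, and the marginal Fermi liquid spectrum~\cite{varma}. {\em Dragged} modes are solved for self-consistently with the electrons. We assume that different dragged modes do not mix, so that
\begin{equation}
1/D^R(\Omega)=r+is,\qquad s=p+\eta,\qquad p=\pi\Lambda\Omega .
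\label{D}
\end{equation}
Here $r(\Omega)$ is real and even, and $p$ is the Landau damping. The odd function $\eta(\Omega)$, with $\eta/\Omega\ge0$, is the damping by an external bath at rest with respect to the lattice. The bath adds $-2i[\eta b+H\delta(\Omega)]$ to the Keldysh self-energy of the boson, where $H\ge0$ describes a static random field. In equilibrium $D^K=-2iS\cosh\Omega$, with
\begin{equation}
S(\Omega)=-\frac{{\rm Im}D^R(\Omega)}{\sinh\Omega}+HD(0)^2\delta(\Omega)\ \ge0 .
\end{equation}
The fraction of the damping which is due to the bath is
\begin{equation}
\kappa(\Omega)=\eta/s,\qquad 0\le\kappa\le1 .
\end{equation}
We assign $\kappa=1$ to the $\delta$-function part of $S$, and to all rigid modes. We take the propagators (\ref{D}) to be smooth, bounded and $O(1/\Omega)$, the sums over modes to be convergent, and the solution of the kinetic equation to be bounded.

The electrons are described by the distribution $F_k$, which equals $\tau(\epsilon)$ in equilibrium. With $\epsilon'=\epsilon-\Omega$, the Wigner transforms of the one-loop Keldysh self-energies~\cite{rammer} are
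\begin{align}
\Sigma_k^{R,A}(\epsilon)&=\tfrac12\sum_\mu\int dk'\lambda\int d\Omega\,\big[F_{k'}(\epsilon')D^{R,A}\pm\tfrac12D^K\big],\nonumber\\
\Sigma_k^{K}(\epsilon)&=\tfrac12\sum_\mu\int dk'\lambda\int d\Omega\,\big[F_{k'}(\epsilon')D^{K}+D^R-D^A\big],\nonumber\\
\Pi^{R,A}(\Omega)&=\mp\frac{i\pi}{2}\int_\lambda\int d\epsilon\,\big[F_k(\epsilon)-F_{k'}(\epsilon')\big],\nonumber\\
\Pi^{K}(\Omega)&=-i\pi\int_\lambda\int d\epsilon\,\big[1-F_k(\epsilon)F_{k'}(\epsilon')\big].
\label{self}
\end{align}
The collision term is $i(\Sigma^R\circ F-F\circ\Sigma^A-\Sigma^K)$, where $\circ$ is convolution in time. For a perturbation of frequency $\omega>0$ we put $\epsilon_\pm=\epsilon\pm\omega/2$, and likewise for $\epsilon'$ and $\Omega$. An equilibrium factor to the left (right) of the perturbed one in a convolution is evaluated at $\epsilon_+$ ($\epsilon_-$). We make no expansion in $\omega/T$.

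Let $\Delta(\epsilon)=\tau(\epsilon_+)-\tau(\epsilon_-)$, and let $C[\varphi]$ be the change of the collision term caused by $\delta F_k=\Delta(\epsilon)\varphi_k(\epsilon)$. The kinetic equation and the conductivity are
\begin{equation}
-i\omega\Delta\,\varphi+C[\varphi]=\Delta\,v,\qquad
\sigma(\omega)=\int dk\,d\epsilon\,P_\omega(\epsilon)\,v_k\varphi_k(\epsilon).
\label{kin}
\end{equation}
Here and below we use
\begin{equation}
P_\Omega(z)=\frac{\tau(z+\Omega/2)-\tau(z-\Omega/2)}{2\Omega}=\frac{w_\Omega(z)}{N(\Omega)},\quad
w_\Omega=\frac1{\cosh2z+\cosh\Omega},\quad N=\frac{\Omega}{\sinh\Omega}.
\end{equation}
The probability density $P_\Omega$ is the average of $P_0=\frac12\,{\rm sech}^2z$ over a window of width $|\Omega|$. Multiplying Eq.~(\ref{kin}) by $\varphi^*/2\omega$ and integrating gives
\begin{equation}
\sigma_1(\omega)={\rm Re}\,K_\omega[\varphi],\qquad
K_\omega[\varphi]=\frac1{2\omega}\int dk\,d\epsilon\,\varphi^*C[\varphi].
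\label{joule}
\end{equation}

The change of $\varphi$ in a collision with energy transfer $\Omega$ is
\begin{equation}
h_\Omega(k,k',z)=\varphi_k(z+\Omega/2)-\varphi_{k'}(z-\Omega/2).
\end{equation}
Let $m(\Omega,\Omega')$ and $V(\Omega,\Omega')$ be the mean and the variance of $h_\Omega$ when $(k,k',z)$ has the probability density $\lambda P_{\Omega'}(z)/\Lambda$. We shall see that at $\omega=0$ the collision form is real and equal to
\begin{equation}
K_0[\varphi;\kappa]=\frac12\sum_\mu\Lambda\int d\Omega\,S(\Omega)N(\Omega)\big[V(\Omega,\Omega)+\kappa(\Omega)|m(\Omega,\Omega)|^2\big].
\label{K0}
\end{equation}
This is the Boltzmann form with boson drag. By Kohler's variational principle~\cite{ziman} the $dc$ resistivity is $\rho_{dc}=1/\sigma_{dc}=\rho[\kappa]$, where
\begin{equation}
\rho[\kappa]=\inf_\varphi\frac{K_0[\varphi;\kappa]}{\left|\int dk\,d\epsilon\,P_0\,v\,\varphi\right|^2}.
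\label{kohler}
\end{equation}
We also use this definition for other functions $\kappa$, keeping $S$ fixed.

Our main result is that {\em at every frequency and temperature}
\begin{equation}
{\rm Re}\,\frac1{\sigma(\omega)}\ \ge\ \rho[\kappa_\omega],\qquad
\kappa_\omega(\Omega)=\min\{\kappa(\Omega-\omega),\kappa(\Omega),\kappa(\Omega+\omega)\}.
\label{main}
\end{equation}
For a rigid mode, and for a dragged mode with $H=0$ and Ohmic or zero external damping ($\eta\propto\Omega$), $\kappa$ is independent of $\Omega$. {\em If all modes are of these types, then}
\begin{equation}
{\rm Re}\,\frac1{\sigma(\omega)}\ \ge\ \rho_{dc},\qquad\text{and hence}\qquad \sigma_1(\omega)\le\sigma_{dc}.
\label{ohmic}
\end{equation}
Equivalently, the scattering rate $\gamma(\omega)$ of the extended Drude analysis never drops below $\gamma(0)$. Isotropic impurity scattering gives equality in the first relation at all frequencies.

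To prove Eq.~(\ref{main}) we first calculate ${\rm Re}\,K_\omega$, starting with $H=0$. Varying $F$ at fixed $D$ gives the self-energy and MT terms,
\begin{align}
C^{\rm MT}_k(\epsilon)=\frac i2\sum_\mu\int dk'\lambda\int d\Omega\,\Big\{&\Delta(\epsilon)\varphi_k(\epsilon)\big[D^R(b+\tau(\epsilon'_+))-D^A(b+\tau(\epsilon'_-))\big]\nonumber\\
-\,&\Delta(\epsilon')\varphi_{k'}(\epsilon')\big[D^R(b-\tau(\epsilon_-))-D^A(b-\tau(\epsilon_+))\big]\Big\}.
\end{align}
With $z=(\epsilon+\epsilon')/2$, the addition formulas give
\[
\Delta(\epsilon)[b+\tau(\epsilon'_\pm)]=\Delta(\epsilon')[b-\tau(\epsilon_\mp)]=\frac{2\sinh\omega}{\sinh\Omega}\,w_{\Omega\mp\omega}(z).
\]
The integrand is therefore $h_\Omega$ times a kernel which is symmetric under $(k,\epsilon,\mu)\leftrightarrow(k',\epsilon',\bar\mu)$, and
\begin{equation}
K^{\rm MT}_\omega=\frac{i\sinh\omega}{4\omega}\sum_\mu\int d\Omega\int_\lambda\int dz\,
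\frac{D^Rw_{\Omega-\omega}-D^Aw_{\Omega+\omega}}{\sinh\Omega}\,|h_\Omega|^2 .
\label{KMT}
\end{equation}
Its real part is
\begin{equation}
{\rm Re}\,K^{\rm MT}_\omega=\frac{\sinh\omega}{4\omega}\sum_\mu\Lambda\int d\Omega\,S(\Omega)\!\!\sum_{\Omega'=\Omega\pm\omega}\!\!N(\Omega')\big[V(\Omega,\Omega')+|m(\Omega,\Omega')|^2\big].
\label{ReMT}
\end{equation}
For a rigid mode there is no other contribution.

For a dragged mode we must also vary $D$, which gives the AL terms. A subscript $\pm$ on a boson quantity denotes evaluation at $\Omega_\pm$. We define
\begin{gather*}
\theta(\epsilon,\Omega)=\tfrac12[\tau(\epsilon_+)+\tau(\epsilon_-)]-\tau(\epsilon-\Omega),\qquad
Y=\int_\lambda\int d\epsilon\,\Delta(\epsilon)[\varphi_k(\epsilon)-\varphi_{k'}(\epsilon)],\\
Z(\Omega)=\int_\lambda\int d\epsilon\,[\theta(\epsilon,\Omega)\varphi_k(\epsilon)+\theta(\epsilon,-\Omega)\varphi_{k'}(\epsilon)].
\end{gather*}
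Equation (\ref{self}) gives $\delta\Pi^{R,A}=\mp i\pi Y/2$ and
\[
\delta\Pi^K=i\pi\int_\lambda\int d\epsilon\,\Delta(\epsilon)[\tau(\epsilon-\Omega)\varphi_k(\epsilon)+\tau(\epsilon+\Omega)\varphi_{k'}(\epsilon)].
\]
From the Dyson equation and $D^K=D^R\circ\Pi^K\circ D^A$, where $\Pi^K$ now includes the bath, we obtain
\begin{gather}
\delta D^{R,A}=D^{R,A}_+\,\delta\Pi^{R,A}D^{R,A}_-,\qquad
\delta D^K=b_-\delta D^R-b_+\delta D^A+\delta D^a,\nonumber\\
\delta D^a=D^R_+(\delta\Pi^K-b_-\delta\Pi^R+b_+\delta\Pi^A)D^A_-=i\pi(b_--b_+)\,Z\,D^R_+D^A_- .
\end{gather}
The last step uses $\Delta[\tau(\epsilon')+\frac12(b_++b_-)]=(b_--b_+)\theta$, and the same identity with $\Omega\to-\Omega$.

The resulting change of the collision term is
\begin{align}
C^{\rm AL}_k(\epsilon)&=\frac i2\sum_\mu\int dk'\lambda\int d\Omega\,\Big\{\theta\,\delta D^K-[1-\tau(\epsilon_-)\tau(\epsilon')]\delta D^R+[1-\tau(\epsilon_+)\tau(\epsilon')]\delta D^A\Big\}\nonumber\\
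&=\frac i2\sum_\mu\int dk'\lambda\int d\Omega\,\Big\{\theta\,\delta D^a+\frac\Delta2\,(b_-\delta D^R+b_+\delta D^A)\Big\},
\label{CAL}
\end{align}
because $1-\tau(\epsilon_\pm)\tau(\epsilon')=b_\pm[\tau(\epsilon_\pm)-\tau(\epsilon')]$. The poles of $b_\pm$ cancel in the sum. Under $(\mu,\Omega)\to(\bar\mu,-\Omega)$ the quantities $Z$ and $\delta D^a$ are even, while $Y$ and $b_-\delta D^R+b_+\delta D^A$ are odd. Multiplying by $\varphi^*/2\omega$, integrating and symmetrizing, we find
\begin{equation}
K^{\rm AL}_\omega=\frac{\pi}{32\omega}\sum_\mu\int d\Omega\,\Big\{|Y|^2(b_-D^R_+D^R_--b_+D^A_+D^A_-)-4|Z|^2(b_--b_+)D^R_+D^A_-\Big\}.
\label{KAL}
\end{equation}

The same mean values enter Eqs.~(\ref{ReMT}) and (\ref{KAL}). Indeed,
\[
Z\pm\tfrac12Y=\int_\lambda\int d\epsilon\,\big\{[\tau(\epsilon_\pm)-\tau(\epsilon-\Omega)]\varphi_k(\epsilon)-[\tau(\epsilon+\Omega)-\tau(\epsilon_\mp)]\varphi_{k'}(\epsilon)\big\}.
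\]
Substituting $\epsilon=z+\Omega_\mp/2$ in the first term and $\epsilon=z-\Omega_\mp/2$ in the second gives
\[
\pi(Z\pm Y/2)=2p_\pm m_\pm,\qquad m_\pm\equiv m(\Omega_\mp,\Omega_\pm).
\]
Put $G=(b_--b_+)|D^R_+D^R_-|^2/4\pi\omega$, where $b_--b_+=\sinh\omega/(\sinh\Omega_+\sinh\Omega_-)$. With $D^R=(r-is)|D^R|^2$, Eq.~(\ref{KAL}) yields
\begin{equation}
{\rm Re}\,K^{\rm AL}_\omega=-\sum_\mu\int d\Omega\,G\,\Big\{2p_+p_-r_+r_-{\rm Re}(m_+m_-^*)+s_+s_-\big(p_+^2|m_+|^2+p_-^2|m_-|^2\big)\Big\}.
\label{ReAL}
\end{equation}
After a shift of $\Omega$ by $\mp\omega/2$, the $|m|^2$ terms of Eq.~(\ref{ReMT}) read
\begin{equation}
\sum_\mu\int d\Omega\,G\,\Big\{p_+s_-(r_+^2+s_+^2)|m_+|^2+p_-s_+(r_-^2+s_-^2)|m_-|^2\Big\}.
\label{meanMT}
\end{equation}
Since $s-p=\kappa s$, the sum of Eqs.~(\ref{ReAL}) and (\ref{meanMT}) has the integrand $G$ times
\[
p_+p_-|r_+m_+-r_-m_-|^2+p_+s_-(\kappa_-r_+^2+\kappa_+s_+^2)|m_+|^2+p_-s_+(\kappa_+r_-^2+\kappa_-s_-^2)|m_-|^2 .
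\]
Undoing the shift in the last two terms, we arrive at the identity
\begin{align}
{\rm Re}\,K_\omega={}&\frac{\sinh\omega}{4\omega}\sum_\mu\Lambda\int d\Omega\,S(\Omega)\!\!\sum_{\Omega'=\Omega\pm\omega}\!\!N(\Omega')\big[V(\Omega,\Omega')+\hat\kappa\,|m(\Omega,\Omega')|^2\big]\nonumber\\
&+\sum_{\mu\ {\rm dragged}}\int d\Omega\,G\,p_+p_-\,|r_+m_+-r_-m_-|^2,
\label{squares}\\
\hat\kappa={}&\frac{\kappa(\Omega)\,r(\Omega')^2+\kappa(\Omega')\,s(\Omega')^2}{r(\Omega')^2+s(\Omega')^2},\nonumber
\end{align}
with $\hat\kappa=1$ for rigid modes. The second line is non-negative because $Gp_+p_-\ge0$. The coefficient $\hat\kappa$ is a weighted mean of $\kappa(\Omega)$ and $\kappa(\Omega')$, so that $\hat\kappa\ge\kappa_\omega(\Omega)$.

The random field enters $C$ linearly, since it does not affect $D^{R,A}$. It adds $-2iHD(0)^2\delta(\Omega)$ to $D^K$, and $-\pi HD(0)^2D^R(\omega)Y[\delta(\Omega_-)-\delta(\Omega_+)]$ to $\delta D^K$. At $\Omega_\mp=0$ we have $\theta=\pm\Delta/2$, and $\pi Y=2p(\omega)m(0,\omega)$. The additional collision term is thus
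\begin{equation}
C^H_k(\epsilon)=\Delta(\epsilon)\sum_\mu HD(0)^2\int dk'\lambda\,\big[\varphi_k(\epsilon)-\varphi_{k'}(\epsilon)-ip(\omega)D^R(\omega)\,m(0,\omega)\big].
\label{CH}
\end{equation}
It contributes $\frac12\sum_\mu HD(0)^2\Lambda\{V(0,\omega)+[1-ip(\omega)D^R(\omega)]|m(0,\omega)|^2\}$ to $K_\omega$. As ${\rm Re}(1-ipD^R)=(r^2+\kappa s^2)/(r^2+s^2)$, Eq.~(\ref{squares}) remains valid, with $\kappa=1$ for the $\delta$-function part of $S$.

For $\omega\to0$ the imaginary parts of all these forms vanish (note that $Y=O(\omega)$). The second line of Eq.~(\ref{squares}) vanishes as well, and $\hat\kappa\to\kappa(\Omega)$. This establishes Eq.~(\ref{K0}).

We now compare Eqs.~(\ref{squares}) and (\ref{K0}). Consider the energy averaged distribution
\begin{equation}
\tilde\varphi_k(\epsilon)=\frac1\omega\int_{-\omega/2}^{\omega/2}dt\,\varphi_k(\epsilon+t),
\end{equation}
and mark the quantities built from it with a tilde. Then $\tilde h_\Omega$ is the same average of $h_\Omega$ over $z$. Fix a mode, an energy $\Omega$ and a number $0\le c\le1$, and put $Q(L)=V(\Omega,L)+c|m(\Omega,L)|^2$. We claim that
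\begin{equation}
\frac{\sinh\omega}{2\omega}\sum_{L=\Omega\pm\omega}N(L)\,Q(L)\ \ge\ N(\Omega)\big[\tilde V(\Omega,\Omega)+c\,|\tilde m(\Omega,\Omega)|^2\big].
\label{lemma}
\end{equation}
The function $h=h_\Omega$ is held fixed and all weights are even in their energy argument, so we may take $\Omega\ge0$ in the weights. The difficulty in Eq.~(\ref{lemma}) is that each variance on the left is taken about its own mean. We deal with this in two steps.

First, completing the square shows that
\[
N(L)V(\Omega,L)=\max_J\ \frac1\Lambda\int_\lambda\int dz\,\big[2\,{\rm Re}(J^*h)-(\cosh2z+\cosh L)|J|^2\big],
\]
where $J(k,k',z)$ is subject to $\int_\lambda\int dz\,J=0$. The maximum is attained at $J=w_L(h-m)$. Without the constraint the maximum is $N(V+|m|^2)$. Both are maxima of affine functions of $\cosh L$, and hence convex in $\cosh L$. So is $NQ=(1-c)NV+cN(V+|m|^2)$.

The mean of the end values of a convex function is at least its average over the interval. Here the interval in $\cosh L$ has length $2\sinh\Omega\sinh\omega$, and $N(L)\,d\cosh L=L\,dL$. For $\Omega>0$ the left side of Eq.~(\ref{lemma}) is therefore at least
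\begin{equation}
N(\Omega)\int_{|\Omega-\omega|}^{\Omega+\omega}\frac{L\,dL}{2\Omega\omega}\,Q(L).
\label{avg}
\end{equation}

Second, we interpret the weight in Eq.~(\ref{avg}) geometrically. Choose independently a pair $(k,k')$ with density $\lambda/\Lambda$, a number $\ell$ with density $P_0$, and two isotropic three-dimensional vectors ${\bf A}$ and ${\bf B}$ of lengths $\Omega/2$ and $\omega/2$. Put
\[
z=\ell+A_3,\qquad L=2|{\bf A}+{\bf B}|,\qquad X=h(k,k',z+B_3).
\]
A Cartesian component of an isotropic vector of fixed length is uniformly distributed. This has three consequences, in which ${\rm E}$ denotes the expectation value.
\begin{enumerate}
\item[(i)] The variable $z$ has the density $P_\Omega$, and ${\rm E}(X|k,k',z)=\tilde h(k,k',z)$.
\item[(ii)] For any given ${\bf A}$, $L^2$ is uniform between $(\Omega-\omega)^2$ and $(\Omega+\omega)^2$. Thus $L$ has the density $L/2\Omega\omega$ and is {\em independent} of $(k,k',z)$.
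\item[(iii)] For given $L$, the vector ${\bf A}+{\bf B}$ is isotropic and independent of $(k,k',\ell)$. Thus $z+B_3$ has the density $P_L$, and $X$ has the conditional mean $m(\Omega,L)$ and variance $V(\Omega,L)$.
\end{enumerate}

By (ii), ${\rm E}(X|k,k',z)-{\rm E}X$ and ${\rm E}(X|L)-{\rm E}X$ are the projections of $X-{\rm E}X$ on two orthogonal subspaces. Bessel's inequality and (i) give
\[
{\rm Var}\,X\ \ge\ \tilde V(\Omega,\Omega)+{\rm Var}\,{\rm E}(X|L).
\]
By (iii), the difference ${\rm Var}\,X-{\rm Var}\,{\rm E}(X|L)$ equals ${\rm E}\,V(\Omega,L)$. Hence ${\rm E}\,V\ge\tilde V$. In addition ${\rm E}|m|^2\ge|{\rm E}X|^2=|\tilde m|^2$. Adding these with weights 1 and $c$ and using Eq.~(\ref{avg}) proves Eq.~(\ref{lemma}). For $\Omega=0$ the left side of Eq.~(\ref{lemma}) is just $Q(\omega)$, and the second step applies with ${\bf A}=0$.

To finish the proof, we drop the second line of Eq.~(\ref{squares}), replace $\hat\kappa$ by $\kappa_\omega(\Omega)$, and apply Eq.~(\ref{lemma}) with $c=\kappa_\omega(\Omega)$. This gives ${\rm Re}\,K_\omega[\varphi]\ge K_0[\tilde\varphi;\kappa_\omega]$ for every $\varphi$. Now let $\varphi$ solve Eq.~(\ref{kin}). Since $P_\omega$ is the window average of $P_0$, we have $\int dk\,d\epsilon\,P_0v\tilde\varphi=\sigma(\omega)$. Equations (\ref{joule}) and (\ref{kohler}) then imply
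\[
\sigma_1(\omega)\ \ge\ K_0[\tilde\varphi;\kappa_\omega]\ \ge\ \rho[\kappa_\omega]\,|\sigma(\omega)|^2,
\]
which is Eq.~(\ref{main}). This completes the proof.

The bound also limits the effect of a nearly Ohmic bath. If $\kappa_\omega\ge a\kappa$ for all modes and energies, with $0<a\le1$, Eq.~(\ref{K0}) gives $\rho[\kappa_\omega]\ge a\rho_{dc}$, and so $\sigma_1(\omega)\le\sigma_{dc}/a$. For example, if $H=0$ and $|d\ln\kappa/d\Omega|\le1/E_0$, then $\sigma_1(\omega)\le e^{\omega/E_0}\sigma_{dc}$.

We now return to Bi$_2$Sr$_2$CuO$_6$. Tsvetkov {\em et al.}\ pointed out that their spectra cannot be divided uniquely into free and bound parts, since the intraband line shape is unknown. Equation (\ref{ohmic}) gives a statement which needs no such division. Suppose that $\sigma=\sigma_{in}+\sigma_x$, where $\sigma_{in}$ obeys Eq.~(\ref{ohmic}) and ${\rm Re}\,\sigma_x\ge0$. Then ${\rm Re}\,\sigma_{in}(\omega)\le\sigma_{in}(0)\le\sigma_{dc}$, and therefore
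\begin{equation}
{\rm Re}\,\sigma_x(\omega)\ \ge\ \sigma_1(\omega)-\sigma_{dc}.
\label{extra}
\end{equation}
The entire area of the measured curve above its $dc$ value must belong to $\sigma_x$.

For direct phonon absorption, the estimate of Ref.~\cite{tsvetkov} is an average of 18 $\Omega^{-1}$cm$^{-1}$ below 700 cm$^{-1}$. By Eq.~(\ref{extra}), an excess ten times as high could then stay above half its height over at most 140 cm$^{-1}$ of this range. The reported excess has about this height, but it is a gradual rise extending over 500 cm$^{-1}$. We conclude that it cannot be explained by direct phonon absorption combined with any scattering covered by Eq.~(\ref{ohmic}). Adding metallic BiO pockets does not help, however they exchange carriers and momentum with the CuO$_2$ sheets, because Eq.~(\ref{ohmic}) already allows for several sheets.

These results are consistent with the earlier calculations which did find peaks. In the clean model of Caprara {\em et al.}~\cite{caprara07} the AL absorption accompanies a $\delta$-function at $\omega=0$, so that $\sigma_{dc}$ is infinite. Local maxima below $\sigma_{dc}$, such as Holstein sidebands, are not excluded by Eq.~(\ref{ohmic}). The second line of Eq.~(\ref{squares}) contains the cancellation which these authors found for a non-retarded bare interaction. Krsnik {\em et al.}~\cite{krsnik} add a single vertex insertion to the bubble, and their analytic treatment ties the two band energies together by nesting. Our result shows that no displaced peak survives if the ladder is summed consistently with the self-energy and the band energies are integrated independently. Transient localization~\cite{fratini} involves interference diagrams which lie outside Eq.~(\ref{self}).

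A mechanism which does remain within Eq.~(\ref{self}) is pinning. Take a single circular Fermi surface with ${\bf v}={\bf k}/m_b$, isotropic impurity scattering at a rate $\Gamma>0$, and no umklapp. Let the dragged modes lie on a ring of fixed $|{\bf q}|<2k_F$, all with the same $\Lambda$ and $H$, with $\eta=0$ and with constant $r=-r_0<0$.

For $H=0$ these modes do not relax a uniform drift. To see this, multiply $F_k(t,t')$ by $e^{i{\bf k}\cdot[{\bf x}(t)-{\bf x}(t')]}$. Then $\Pi_\mu$ acquires the corresponding factor with ${\bf q}$ in place of ${\bf k}$. So does $D_\mu$, because the rest of its inverse, $-r_0\delta(t-t')$, is invariant. Hence $\Sigma_k$ and the collision term transform like $F_k$, and the collision term keeps its equilibrium value zero. To first order in ${\bf x}$ this is the perturbation $\varphi_k(\epsilon)\propto v_k$.

For this $\varphi$ only the impurities and Eq.~(\ref{CH}) contribute, and $m(0,\omega)=\varphi_k-\varphi_{k'}$ for every pair connected by the mode. By isotropy, $\sum_\mu\int dk'\lambda(v_k-v_{k'})=gv_k$ with $g>0$. All terms of Eq.~(\ref{kin}) are then proportional to $\Delta(\epsilon)v_k$, and its exact solution gives, in ordinary units,
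\begin{equation}
\frac{ne^2}{m_b\,\sigma(\omega)}=\Gamma-i\omega+\frac{\omega_0^2}{\nu-i\omega},\qquad
\nu=\frac{r_0}{\pi\Lambda},\qquad\omega_0^2=\frac{gH\nu}{r_0^2}.
\label{pinned}
\end{equation}
The physical idea is that of a pinned density wave~\cite{lee}, and the last term has the form of the random field memory function of Ref.~\cite{hartnoll}. The line shape and the threshold quoted below are those obtained hydrodynamically by Delacr\'etaz {\em et al.}~\cite{delacretaz}. Here they follow from the full kinetic equation at any $\omega/T$, which lets us test the bound.

With $W=\nu\Gamma+\omega_0^2$, Eq.~(\ref{pinned}) gives
\[
\sigma_1(\omega)=\frac{ne^2}{m_b}\,\frac{\nu W+\Gamma\omega^2}{(W-\omega^2)^2+(\nu+\Gamma)^2\omega^2}.
\]
This has its maximum at a nonzero frequency $\omega_m$ precisely when $\omega_0^2(\Gamma+2\nu)>\nu^3$, and then
\begin{equation}
\omega_m^2=\big[(\nu+\Gamma)\sqrt{W(W-\nu\Gamma)}-\nu W\big]/\Gamma .
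\end{equation}
Thus Eq.~(\ref{ohmic}) is false without a restriction on the bath.

In this model $\kappa_\omega=0$ for the dragged modes. The impurity term alone gives $\rho[\kappa_\omega]\ge m_b\Gamma/ne^2$, and the uniform drift attains this value. Equation (\ref{pinned}) approaches the bound (\ref{main}) as $\omega\to\infty$. Moreover, $\sigma_1(\omega_0)\to1/\rho[\kappa_\omega]$ as $\nu\to0$ at fixed $\omega_0$. The bound is therefore sharp, even for the height of the peak.

If the pinning field is produced by slow classical coordinates, equipartition suggests $H\propto T$. With this assumption, and with the other parameters fixed, $\omega_0^2=\alpha T$. The $dc$ resistivity is then linear in $T$, and $\sigma_1$ decreases monotonically below $T^\star=\nu^3/[\alpha(\Gamma+2\nu)]$. Above $T^\star$ a maximum appears. It moves upwards on heating, because $d\omega_m^2/d\omega_0^2\ge1$. These three trends were observed in Ref.~\cite{tsvetkov}, and here they arise from a single band. The model is not a fit. In particular it lacks the inelastic current relaxation which makes $\gamma(\omega)$ increase at 10 K.

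We have proved a lower bound on ${\rm Re}[1/\sigma(\omega)]$ in quasiclassical Migdal-Eliashberg theory with its full set of conserving vertex corrections. For equilibrium or Ohmically damped bosons the bound is the $dc$ resistivity. This rules out all such scattering, on any number of Fermi sheets, as the origin of the room temperature maximum in Bi$_2$Sr$_2$CuO$_6$. The maximum requires either a non-Ohmic coupling of the bosons to the lattice, such as pinning, or an ingredient outside the theory. Examples of the latter are interband matrix elements, localization, band structure on the scale of $\omega$, and mixing of dragged modes. The bound does not decide between these possibilities, and the pinned model shows that a second conducting channel is not required to produce such a peak.

\end{document}
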